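\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\twopresilt}{\mathsf{2-psilt}}
\DeclareMathOperator{\twosilt}{\mathsf{2-silt}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\homd}{\mathsf{hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
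\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\hn}{\mathsf{hn}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ovcalT}{\overline{\calT}}
\newcommand{\ovcalF}{\overline{\calF}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sff}{\mathsf{f}}

\title[Non-rigid regions and representation dimension]
{Non-rigid regions of real Grothendieck groups
of algebras of representation dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite-dimensional algebra $A$, the non-rigid region $\NR$ is the part of
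$K_0(\proj A)_\R$ which is not covered by g-vector cones.
Demonet's conjecture predicts that $\NR$ contains a lattice point whenever it is nonempty.
In this paper, we prove that the rational points of $\NR$ are dense in $\NR$
for every algebra of representation dimension at most three,
and more generally for every $0$-Igusa-Todorov algebra.
It follows that these algebras, tame or wild, satisfy Demonet's conjecture and
the second brick-Brauer-Thrall conjecture.
We also obtain both conjectures for all monomial algebras with acyclic quivers.
If a $0$-Igusa-Todorov algebra is g-tame, then we show that $\NR$ is a countable union of
rational cones of positive codimension, which confirms a conjecture of Plamondon-Yurikusa
for these algebras.
The main tool is a uniform bound on the lengths of Harder-Narasimhan filtrations of
$\tau$-rigid modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
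\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $K$
with $n$ simple modules.
By the work of Adachi-Iyama-Reiten \cite{AIR}, the \textit{2-term silting complexes}
in $\Kb(\proj A)$ parametrize the functorially finite torsion classes in $\md A$.
They can be drawn in the real Grothendieck group $K_0(\proj A)_\R \cong \R^n$.
Namely, each basic 2-term presilting complex $U$ gives the \textit{g-vector cone} $C(U)$
spanned by the classes of its indecomposable direct summands, and these cones form a fan
\cite{DIJ}.
Following Asai \cite{Asai2}, we write $\Cone$ for the union of the g-vector cones, and call
\begin{align*}
\NR:=K_0(\proj A)_\R \setminus \Cone
\end{align*}
the \textit{non-rigid region}.

The region $\NR$ is nonempty precisely when $A$ is \textit{$\tau$-tilting infinite},
that is, when $A$ has infinitely many basic 2-term silting complexes \cite{Asai1}.
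However, only the lattice points of $\NR$ have a direct meaning in terms of complexes:
they are the elements whose general projective presentations are not presilting.
Demonet \cite[Question 3.49]{Demonet} asked whether every $\tau$-tilting infinite algebra
has such a lattice point, and the affirmative answer is now called
\textit{Demonet's conjecture}.

This conjecture controls several others on \textit{bricks}, the modules with endomorphism
algebra $K$.
The \textit{second brick-Brauer-Thrall conjecture} \cite{Mousavand,STV} states that
a $\tau$-tilting infinite algebra has infinitely many bricks of one dimension, and
\textit{Enomoto's conjecture} states that it has an infinite semibrick.
Mousavand-Paquette \cite{MP2} recently deduced the former from Demonet's conjecture,
and Asai \cite{Asai3} did the same for the latter.

For special biserial algebras, Asai \cite{Asai2} described $\NR$ through the combinatorics of
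strings and bands.
The description shows that $\NR$ lies in countably many hyperplanes,
and it gives another proof of Demonet's conjecture for these algebras,
first obtained in \cite{STV}.
The general problem is recalled in \cite[Subsection 4.1]{Asai2}.
Among the later results, Haerizadeh-Yurikusa \cite{HY} dealt with Jacobian algebras,
and Mousavand-Paquette \cite{MP1} proved that every $\tau$-tilting infinite algebra
has infinitely many bricks which are not $\tau$-rigid.

In this paper, we replace the classification of modules by a homological condition.
We say that $A$ is \textit{$0$-Igusa-Todorov} \cite{Wei} if there is a module $Y$ such that
every $X \in \md A$ fits into an exact sequence
\begin{align*}
0 \to Y_1 \to Y_0 \to X \to 0 \qquad (Y_0,Y_1 \in \add Y).
\end{align*}
Every algebra of \textit{representation dimension} at most three in the sense of
Auslander \cite{Auslander} has this property.
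Thus, the class contains the special biserial, hereditary, quasi-tilted, iterated tilted
and torsionless-finite algebras.
It also contains every triangular matrix algebra whose two diagonal blocks are
representation-finite; see Example \ref{Ex_IT}.
In particular, it contains many wild algebras.
Our main result is the following.

\begin{Thm}[Corollary \ref{Cor_dense}]\label{Thm_intro_dense}
Let $A$ be a $0$-Igusa-Todorov algebra, for example,
an algebra of representation dimension at most three.
Then, $\NR \cap K_0(\proj A)_\Q$ is dense in $\NR$.
\end{Thm}

This settles the three conjectures above for such algebras.
It also applies to a class which is not defined by a homological condition.
Indeed, we show that a monomial algebra with an acyclic quiver is $0$-Igusa-Todorov
unless its non-rigid region already has a lattice point.

\begin{Thm}[Corollary \ref{Cor_Demonet} and Theorem \ref{Thm_monomial}]
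Let $A$ be a $0$-Igusa-Todorov algebra, or a monomial algebra whose quiver has
no oriented cycles.
Then, the following conditions are equivalent.
\begin{itemize}
\item[(a)]
The algebra $A$ is $\tau$-tilting infinite.
\item[(b)]
The region $\NR$ contains an element of $K_0(\proj A)$.
\item[(c)]
For some $\theta$, there are infinitely many $\theta$-stable modules of the same dimension.
\item[(d)]
There is an infinite semibrick in $\md A$.
\end{itemize}
\end{Thm}

Theorem \ref{Thm_intro_dense} comes from a description of $\NR$.
To each 2-term silting complex $T$, we attach an explicit piecewise linear map
$d_T \colon K_0(\proj A)_\R \to K_0(\md A)_\R$.
Theorem \ref{Thm_NR} says that a point $\theta$ in the interior of the closure
$\overline{\Cone}$ is non-rigid if and only if
\begin{align*}
d_T(\theta) \ne 0 \quad \text{and} \quad \langle \theta,d_T(\theta) \rangle=0
\end{align*}
for some $T$.
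This covers the whole space if $A$ is \textit{g-tame}, that is, if $\Cone$ is dense.

Plamondon-Yurikusa \cite{PY} proved that tame algebras are g-tame.
They conjectured in \cite[Section 1]{PY} that every g-tame algebra is
\textit{$\tau$-tilting tame}, which means that the closure of the union of the walls of
\cite{BST} has measure zero.
We obtain a stronger property, which extends the statement on countably many hyperplanes in
\cite[Corollary 6.1]{Asai2}.

\begin{Cor}[Corollary \ref{Cor_g_tame}]
Let $A$ be a g-tame $0$-Igusa-Todorov algebra.
Then, $\NR$ is a countable union of relatively open rational polyhedral cones of
dimension less than $n$.
In particular, $A$ is $\tau$-tilting tame.
\end{Cor}

The homological condition enters only through the next bound.
Here, $|Y|$ is the number of non-isomorphic indecomposable direct summands of $Y$.

\begin{Thm}[Theorem \ref{Thm_HN}]
Let $A$ be $0$-Igusa-Todorov with respect to $Y$.
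Then, every Harder-Narasimhan filtration of a $\tau$-rigid $A$-module has length at most $|Y|$.
\end{Thm}

The model for this bound is the hereditary case.
There, the Harder-Narasimhan factors of a general representation are orthogonal in one
direction for the Euler form; compare Schofield \cite{Schofield}.
Such orthogonality was used by Coskun-Huizenga \cite{CH} to bound
Harder-Narasimhan filtrations of general sheaves on Hirzebruch surfaces.
These arguments need the vanishing of suitable groups $\Ext^2$.
We avoid this by pairing the quotients of the filtration instead of its factors.
The passage to rational points then uses a familiar property of integral quadratic forms,
namely that their radicals are rational subspaces.
A description of non-rigid points by the kernel of the Cartan matrix was given by He-Le
\cite{HL} for certain tame weakly symmetric algebras.

We do not prove Demonet's conjecture for all algebras.
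What we prove in general is that a counterexample must have $\tau$-rigid modules with
arbitrarily long Harder-Narasimhan filtrations.
We do not know whether any finite-dimensional algebra has this property.

This paper is organized as follows.
Section \ref{Sec_pre} collects the facts we need on silting complexes and torsion pairs.
In Section \ref{Sec_HN}, we bound the lengths of Harder-Narasimhan filtrations.
In Section \ref{Sec_NR}, we state our description of $\NR$, establish the key properties of
the maps $d_T$, and prove the description.
Section \ref{Sec_app} contains the applications to g-tameness, $\tau$-tilting finiteness
and monomial algebras.

\subsection{Notations}

All algebras are basic and finite-dimensional over the algebraically closed field $K$.
We write $\md A$ for the category of finite-dimensional right $A$-modules, and
$P_1,\ldots,P_n$ for the indecomposable projective modules.
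The Nakayama functor is denoted by $\nu$, and $\homd(M,N):=\dim_K \Hom_A(M,N)$.
Paths are composed from left to right, and $s(p)$ and $t(p)$ are
the source and the target of a path $p$.

A subspace of $K_0(\proj A)_\R$ is \textit{rational} if it is spanned by elements of
$K_0(\proj A)$.
A \textit{relatively open rational polyhedral cone} is a nonempty subset defined by
finitely many homogeneous linear equations and strict inequalities with rational coefficients.
The rational points are dense in any such cone.

\section{Preliminary on silting theory and Grothendieck groups}\label{Sec_pre}

\subsection{Torsion pairs and 2-term silting complexes}

A complex $U \in \Kb(\proj A)$ concentrated in degrees $-1$ and $0$ is
\textit{2-term presilting} if $\Hom(U,U[1])=0$.
It is \textit{2-term silting} if it also generates $\Kb(\proj A)$ as a thick subcategory.
The sets of isoclasses of basic ones are denoted by $\twopresilt A$ and $\twosilt A$.

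\begin{Prop}\label{Prop_silt}
The following statements hold.
\begin{itemize}
\item[(1)]\cite{AIR}
Each $U \in \twopresilt A$ is a direct summand of some $T \in \twosilt A$.
The classes of the indecomposable direct summands of $T$ form a $\Z$-basis of $K_0(\proj A)$.
Moreover, $U$ is determined by its class, so $\twopresilt A$ is countable.
\item[(2)]\cite{AIR}
For $U \in \twopresilt A$, the module $M=H^0(U)$ is $\tau$-rigid, that is,
$\Hom_A(M,\tau M)=0$.
\item[(3)]\cite[Proposition 5.8]{AS}
If $M$ is $\tau$-rigid, then $\Ext_A^1(M,N)=0$ for every quotient module $N$ of $M$.
\item[(4)]\cite{AIR}
For $U \in \twopresilt A$, there are torsion pairs
\begin{align*}
(\calT_U,\ovcalF_U)&:=(\Fac H^0(U),H^0(U)^\perp), &
(\ovcalT_U,\calF_U)&:=({}^\perp H^{-1}(\nu U),\Sub H^{-1}(\nu U))
\end{align*}
in $\md A$ with $\calT_U \subset \ovcalT_U$.
They coincide if $U \in \twosilt A$, and the map $T \mapsto \calT_T$ is injective
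on $\twosilt A$.
\end{itemize}
\end{Prop}

For $U \in \twopresilt A$ and $M \in \md A$, we write
$0 \to \sft_U M \to M \to \sff_U M \to 0$ for the canonical sequence with
$\sft_U M \in \calT_U$ and $\sff_U M \in \ovcalF_U$.

\subsection{Grothendieck groups}

The Euler form $\langle [P],[M] \rangle:=\homd(P,M)$ makes
$K_0(\proj A)_\R$ and $K_0(\md A)_\R$ dual to each other.
We abbreviate $\langle \theta,[M] \rangle$ to $\theta(M)$.
For a 2-term complex $X \in \Kb(\proj A)$ and $N \in \md A$, Auslander-Reiten duality gives
\begin{align}\label{Eq_AR}
\langle [X],[N] \rangle=\homd(H^0(X),N)-\homd(N,H^{-1}(\nu X)).
\end{align}

If $U=\bigoplus_{j=1}^m U_j \in \twopresilt A$ with $U_j$ indecomposable, then we put
\begin{align*}
C(U)&:=\sum_{j=1}^m \R_{\ge 0}[U_j], & C^+(U)&:=\sum_{j=1}^m \R_{>0}[U_j].
\end{align*}
By Proposition \ref{Prop_silt} (1), the open cones $C^+(T)$ with $T \in \twosilt A$
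have a dense union in $\overline{\Cone}$.
Also, an element of $K_0(\proj A)$ lies in $\Cone$ if and only if it is the class of
a 2-term presilting complex, not necessarily basic.

Each $\theta \in K_0(\proj A)_\R$ defines two torsion pairs
$(\calT_\theta,\ovcalF_\theta)$ and $(\ovcalT_\theta,\calF_\theta)$
\cite[Subsection 3.1]{BKT}.
A module is in $\calT_\theta$ (resp.~$\ovcalT_\theta$) if $\theta$ is positive
(resp.~nonnegative) on all its nonzero quotient modules.
It is in $\calF_\theta$ (resp.~$\ovcalF_\theta$) if $\theta$ is negative
(resp.~nonpositive) on all its nonzero submodules.
The simple objects of $\calW_\theta:=\ovcalT_\theta \cap \ovcalF_\theta$ are
the \textit{$\theta$-stable} modules.
We write $\theta<\theta'$ if $\theta'-\theta \in C^+(A)$.
It is immediate from the definitions that
\begin{align}\label{Eq_monotone}
\theta<\theta' \quad \Longrightarrow \quad \ovcalT_\theta \subset \calT_{\theta'}.
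\end{align}

\begin{Prop}\label{Prop_cone}\cite{Yurikusa,BST}\cite[Proposition 3.11]{Asai1}
If $U \in \twopresilt A$ and $\theta \in C^+(U)$, then
$(\calT_\theta,\ovcalF_\theta)=(\calT_U,\ovcalF_U)$ and
$(\ovcalT_\theta,\calF_\theta)=(\ovcalT_U,\calF_U)$.
\end{Prop}

The next results will be used only in Section \ref{Sec_app}.

\begin{Prop}\label{Prop_known}
The following statements hold.
\begin{itemize}
\item[(1)]\cite[Theorem 4.7]{Asai1}\cite[Theorem 4.2]{DIJ}
The algebra $A$ is $\tau$-tilting finite if and only if $\NR=\emptyset$,
if and only if $A$ has finitely many bricks.
\item[(2)]\cite{Jasso,BST}
If $\theta \in \Cone$, then there are only finitely many $\theta$-stable modules.
\item[(3)]\cite{MP2}
If $\NR$ contains a rational point, then for some $\theta$,
there are infinitely many $\theta$-stable modules of the same dimension.
\end{itemize}
\end{Prop}

\section{Harder-Narasimhan filtrations of $\tau$-rigid modules}\label{Sec_HN}

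\subsection{$0$-Igusa-Todorov algebras}

We begin with our class of algebras.

\begin{Def}\label{Def_IT}\cite{Wei}
We call $A$ \textit{$0$-Igusa-Todorov} with respect to $Y \in \md A$ if
every $X \in \md A$ admits an exact sequence $0 \to Y_1 \to Y_0 \to X \to 0$ with
$Y_0,Y_1 \in \add Y$.
\end{Def}

The map $Y_0 \to X$ is not required to be an approximation.

\begin{Ex}\label{Ex_IT}
(1)
Suppose that $A$ has representation dimension at most three, that is,
$\End_A(Y)$ has global dimension at most three for some generator-cogenerator $Y$.
Then, $A$ is $0$-Igusa-Todorov with respect to $Y$ by \cite[Lemma 2.1]{EHIS}.
This applies to special biserial algebras and to algebras with a radical embedding into
a representation-finite algebra \cite{EHIS}.
It also applies to hereditary algebras \cite{Auslander}, tilted and strict laura algebras
\cite{APT}, quasi-tilted algebras \cite{Oppermann}, and iterated tilted algebras \cite{CHU}.

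(2)
Suppose that $A$ is \textit{torsionless-finite}, that is, only finitely many
indecomposable modules embed in projective modules.
Then, we can use the sequences $0 \to \Omega X \to P \to X \to 0$ given by projective covers.
For instance, this is the case if $A/{\soc A_A}$ is representation-finite;
see \cite{Ringel} for more examples.

(3)
Suppose that there are modules $Y',Y''$ such that every $X$ has a submodule
$X' \in \add Y'$ with $X'':=X/X' \in \add Y''$.
Lifting a projective cover $P \to X''$ to $X$, we get an exact sequence
$0 \to \Omega X'' \to X' \oplus P \to X \to 0$.
Hence, $Y=A \oplus Y' \oplus \Omega Y''$ works.
This covers the algebras with ideals $I,J$ such that $IJ=0$ and both $A/I$ and $A/J$ are
representation-finite; take $X'=XI$.
It also covers the algebras
$\left[\begin{smallmatrix} B & E \\ 0 & C \end{smallmatrix}\right]$
with $B$ and $C$ representation-finite and $E$ an arbitrary bimodule.
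\end{Ex}

Not every algebra is $0$-Igusa-Todorov.
The condition forces the stable category of a self-injective algebra to have dimension
at most one, and this fails for the exterior algebra of $K^3$ by Rouquier \cite{Rouquier}.

\subsection{The bound on the lengths}

We use the following notion, which does not refer to a stability condition.

\begin{Def}
A \textit{Harder-Narasimhan filtration} of length $r$ of $M \in \md A$ is a chain of submodules
\begin{align*}
0=M_0 \subsetneq M_1 \subsetneq \cdots \subsetneq M_r=M
\end{align*}
such that $\Hom_A(M_i,M/M_j)=0$ for all $i \le j$.
We define $\hn A \in \Z_{\ge 0} \cup \{\infty\}$ as the supremum of the lengths of
the Harder-Narasimhan filtrations of all $\tau$-rigid $A$-modules.
\end{Def}

For a chain of torsion classes, the distinct torsion submodules of $M$, together with
$0$ and $M$, form a Harder-Narasimhan filtration.
These are the only filtrations we will need.

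\begin{Thm}\label{Thm_HN}
If $A$ is $0$-Igusa-Todorov with respect to $Y$, then $\hn A \le |Y|$.
\end{Thm}

\begin{proof}
The split Grothendieck group $K_0(\add Y)$ is free of rank $|Y|$.
Each $N \in \md A$ defines a homomorphism
$\lambda_N \colon K_0(\add Y) \to \Z$ by $\lambda_N([Y']):=\homd(Y',N)$.
For each $X \in \md A$, we choose a sequence as in Definition \ref{Def_IT}, and put
$y(X):=[Y_0]-[Y_1]$.
The exact sequence
\begin{align*}
0 \to \Hom_A(X,N) \to \Hom_A(Y_0,N) \to \Hom_A(Y_1,N) \to \Ext_A^1(X,N)
\end{align*}
shows that
\begin{align}\label{Eq_lambda}
\lambda_N(y(X)) \le \homd(X,N), \quad \text{with equality if $\Ext_A^1(X,N)=0$.}
\end{align}

Let $(M_i)_{i=0}^r$ be a Harder-Narasimhan filtration of a $\tau$-rigid module $M$,
and put $N_i:=M/M_i$.
By Proposition \ref{Prop_silt} (3), we have $\Ext_A^1(M,N_j)=0$.
Thus, $\lambda_{N_j}(y(M))=\homd(M,N_j)$, and there is an exact sequence
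\begin{align*}
0 \to \Hom_A(N_i,N_j) \to \Hom_A(M,N_j) \to \Hom_A(M_i,N_j) \to \Ext_A^1(N_i,N_j) \to 0
\end{align*}
for all $i$ and $j$.
Consider the integers
\begin{align*}
b_{ij}:=\lambda_{N_j}(y(M)-y(N_i)) \qquad (1 \le i \le r,\ 0 \le j \le r-1).
\end{align*}

If $i \le j$, then $\Hom_A(M_i,N_j)=0$.
Hence, $\Ext_A^1(N_i,N_j)=0$ and $\homd(N_i,N_j)=\homd(M,N_j)$.
By \eqref{Eq_lambda}, we get $b_{ij}=0$.

If $i>j$, then the projection $M \to N_j$ is nonzero on $M_i$.
Hence, $\homd(N_i,N_j)<\homd(M,N_j)$, and \eqref{Eq_lambda} gives $b_{ij}>0$.

Therefore, the $r \times r$ matrix $(b_{ij})$ is triangular with nonzero diagonal entries
$b_{i,i-1}$.
It follows that the $r$ elements $y(M)-y(N_i)$ are linearly independent in $K_0(\add Y)$,
so $r \le |Y|$.
\end{proof}

\section{Descriptions of the non-rigid regions}\label{Sec_NR}

The results in this section hold for all algebras with $\hn A<\infty$.
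We write $O$ for the interior of $\overline{\Cone}$ in $K_0(\proj A)_\R$.

\subsection{Results on the non-rigid regions}

For $N \in \md A$ and $\theta \in K_0(\proj A)_\R$, we put
\begin{align*}
\phi_N(\theta):=\max\{\theta(L) \mid \text{$L$ is a submodule of $N$}\}.
\end{align*}
This is the support function of the Harder-Narasimhan polytope of \cite{BKT},
called the tropical $F$-polynomial in \cite{Fei}.
It is a maximum of finitely many integral linear forms.
It is nonnegative, and it vanishes at $\theta$ exactly when $N \in \ovcalF_\theta$.

\begin{Def}\label{Def_d_T}
Let $T=\bigoplus_{i=1}^n T_i \in \twosilt A$ with $T_i$ indecomposable, and put
$T'_i:=H^{-1}(\nu T_i)$.
For $\theta \in K_0(\proj A)_\R$, we define $d_T(\theta) \in K_0(\md A)_\R$ as
the unique element satisfying
\begin{align*}
\langle [T_i],d_T(\theta) \rangle=-\phi_{T'_i}(\theta) \qquad (1 \le i \le n).
\end{align*}
Moreover, we put $q_T(\theta):=\langle \theta,d_T(\theta) \rangle$ and
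\begin{align*}
Z_T:=\{\theta \in K_0(\proj A)_\R \mid d_T(\theta) \ne 0,\ q_T(\theta)=0\}.
\end{align*}
\end{Def}

The maps $d_T$ and $q_T$ are continuous.
Note that they depend only on $T$ and on the dimension vectors of the submodules of
the $n$ modules $T'_i$.

\begin{Thm}\label{Thm_NR}
Assume that $\hn A<\infty$.
\begin{itemize}
\item[(1)]
We have
\begin{align*}
\NR \cap O=\bigcup_{T \in \twosilt A}(Z_T \cap O).
\end{align*}
\item[(2)]
There are countably many relatively open rational polyhedral cones of dimension less than $n$
which are contained in $\NR$ and cover $\NR \cap O$.
\end{itemize}
\end{Thm}

Before the proof, we deduce the density of rational points and give an example.

\begin{Cor}\label{Cor_dense}
If $\hn A<\infty$, then $\NR \cap K_0(\proj A)_\Q$ is dense in $\NR$.
In particular, this holds for every $0$-Igusa-Todorov algebra.
\end{Cor}

\begin{proof}
Let $\theta \in \NR$.
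If $\theta \in O$, then $\theta$ lies in one of the cones of Theorem \ref{Thm_NR} (2),
and the rational points of this cone are non-rigid and approximate $\theta$.
If $\theta \notin O$, then every neighborhood of $\theta$ meets the open set
$K_0(\proj A)_\R \setminus \overline{\Cone}$, which is contained in $\NR$.
Thus, every neighborhood contains a rational point of $\NR$.
The last statement follows from Theorem \ref{Thm_HN}.
\end{proof}

\begin{Ex}
Let $A=K(1 \rightrightarrows 2)$ and $T=A[1]$.
The modules $T'_i$ are the indecomposable injective modules.
For $\theta=a[P_1]-b[P_2]$ with $0 \le b \le 2a$, we get $d_T(\theta)=(a,2a-b)$
as a dimension vector, so
\begin{align*}
q_T(\theta)=a^2-b(2a-b)=(a-b)^2.
\end{align*}
Thus, $Z_T$ contains the ray $\R_{>0}([P_1]-[P_2])$, which is the whole of $\NR$.
\end{Ex}

\subsection{Key arguments}

The first two lemmas are valid for an arbitrary algebra.
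We start with the meaning of $d_T$ on the g-vector cones.

\begin{Lem}\label{Lem_d_T}
Let $T \in \twosilt A$, and let $U=\bigoplus_{j=1}^m U_j \in \twopresilt A$ with
$U_j$ indecomposable.
For $\theta=\sum_{j=1}^m a_j[U_j] \in C^+(U)$, the following statements hold.
\begin{itemize}
\item[(1)]
We have $d_T(\theta)=\sum_{j=1}^m a_j[\sff_T H^0(U_j)]$.
\item[(2)]
We have $q_T(\theta) \ge 0$, and $q_T(\theta)=0$ only if $d_T(\theta)=0$.
\end{itemize}
Consequently, $Z_T \subset \NR$, and $q_T \ge 0$ on $\overline{\Cone}$.
\end{Lem}

\begin{proof}
(1)
Let $N \in \md A$.
By \eqref{Eq_AR}, every submodule $L \subset N$ satisfies
\begin{align*}
\langle [U_j],[L] \rangle \le \homd(H^0(U_j),L) \le \homd(H^0(U_j),N).
\end{align*}
For $L=\sft_U N$, the first inequality is an equality because $L \in \ovcalT_U$,
and so is the second because $N/L \in \ovcalF_U$.
Therefore,
\begin{align}\label{Eq_phi}
\phi_N(\theta)=\sum_{j=1}^m a_j \homd(H^0(U_j),N).
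\end{align}

Next, let $M \in \md A$.
We have $\sff_T M \in H^0(T)^\perp$ and $\sft_T M \in {}^\perp H^{-1}(\nu T)$.
Hence, \eqref{Eq_AR} gives
\begin{align*}
\langle [T_i],[\sff_T M] \rangle=-\homd(\sff_T M,T'_i)=-\homd(M,T'_i).
\end{align*}
We apply this to $M=H^0(U_j)$, and compare it with \eqref{Eq_phi} for $N=T'_i$.
This shows that the right-hand side of (1) satisfies the equations defining $d_T(\theta)$.

(2)
Each module $\sff_T H^0(U_j)$ belongs to $\calT_U$, which is $\calT_\theta$ by
Proposition \ref{Prop_cone}.
Thus, $\theta$ is positive on it unless it is zero, and (2) follows from (1).

The last statement follows from (2) and the continuity of $q_T$.
\end{proof}

The inequality $q_T \ge 0$ forces the zeros of $q_T$ in $O$ to lie on rational cones.

\begin{Lem}\label{Lem_radical}
For each $T \in \twosilt A$, there are finitely many relatively open rational polyhedral cones
of dimension less than $n$ which are contained in $Z_T$ and cover $Z_T \cap O$.
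\end{Lem}

\begin{proof}
Consider the finitely many linear forms $\langle ?,[L]-[L'] \rangle$,
where $L$ and $L'$ are submodules of the same module $T'_i$.
Their signs divide $K_0(\proj A)_\R$ into finitely many relatively open rational polyhedral
cones.
Let $F$ be one of them, and let $W$ be its linear span, which is a rational subspace.

On $F$, each function $\phi_{T'_i}$ equals $\langle ?,[L_i] \rangle$
for a fixed submodule $L_i \subset T'_i$.
Since $L'=0$ is allowed, this function vanishes either everywhere or nowhere on $F$.
Hence, $d_T$ also vanishes either everywhere or nowhere on $F$.
In the first case, $F \cap Z_T=\emptyset$, so we assume the second case.

The restriction of $d_T$ to $F$ is given by a linear map defined over $\Q$.
Thus, $q_T$ agrees on $F$ with a quadratic form $q$ on $W$ defined over $\Q$.
The radical $R$ of the associated symmetric bilinear form is a rational subspace of $W$,
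and $q$ vanishes on $R$.
Therefore, $F \cap R \subset Z_T$.

Conversely, let $\theta \in F \cap Z_T \cap O$.
The set $F \cap O$ is open in $W$, and $q \ge 0$ on it by Lemma \ref{Lem_d_T}.
Since $q(\theta)=0$, the form $q$ has a local minimum at $\theta$.
Its differential at $\theta$ is then zero, which means $\theta \in R$.

Thus, the sets $F \cap R$ which meet $O$ cover $Z_T \cap O$.
Each of them is a relatively open rational polyhedral cone.
None of them has dimension $n$, since an open subset of $\NR$ cannot meet $\overline{\Cone}$.
\end{proof}

The next proposition is the only place in this section where the finiteness of $\hn A$ is
used directly.

\begin{Prop}\label{Prop_limit}
Assume that $\hn A<\infty$, and let $\theta \in O$.
Then, there exists $T \in \twosilt A$ such that $\theta \in C(T)$ or $\theta \in Z_T$.
\end{Prop}

\begin{proof}
For all large $k$, the nonempty open set
\begin{align*}
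\left\{ \eta \ \middle|\ \theta-\tfrac{1}{k}[A]<\eta<\theta-\tfrac{1}{k+1}[A] \right\}
\end{align*}
is contained in $O$, so it meets the interior of a maximal g-vector cone.
After renumbering, we obtain $T^{(k)} \in \twosilt A$ and $\theta_k \in C^+(T^{(k)})$
for $k \ge 1$ such that
\begin{align*}
\theta_1<\theta_2<\cdots<\theta, \qquad \lim_{k \to \infty}\theta_k=\theta.
\end{align*}
We write $\calT_k$, $\sft_k$, $\sff_k$ and $d_k$ for the torsion class, the functors and
the map attached to $T^{(k)}$.
Proposition \ref{Prop_cone} and \eqref{Eq_monotone} give
\begin{align}\label{Eq_chain}
\calT_1 \subset \calT_2 \subset \cdots \subset \calT_\theta.
\end{align}

We claim that $d_k(\theta) \ne d_{k+1}(\theta)$ holds for at most $\hn A$ values of $k$.
Suppose that it holds for all $k$ in a finite set $S$.
By continuity, there is a neighborhood of $\theta$ on which $d_k$ and $d_{k+1}$ differ
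at every point, for all $k \in S$.
This neighborhood meets $C^+(U)$ for some $U \in \twopresilt A$.
Put $M:=H^0(U)$, which is $\tau$-rigid.
For each $k \in S$, Lemma \ref{Lem_d_T} (1) shows that
$[\sff_k H^0(U_j)] \ne [\sff_{k+1} H^0(U_j)]$ for some indecomposable direct summand
$U_j$ of $U$.
Hence, $\sft_k M \subsetneq \sft_{k+1} M$ for all $k \in S$.
By \eqref{Eq_chain}, the module $M$ has a Harder-Narasimhan filtration of length at least
$\# S$, and the claim follows.

Thus, there are $k_0$ and $\delta \in K_0(\md A)_\R$ such that $d_k(\theta)=\delta$
for all $k \ge k_0$.
We put $T:=T^{(k_0)}$.
Since $\theta_k \in C^+(T^{(k)})$ and the functions $\phi_N$ are nonnegative,
Definition \ref{Def_d_T} gives
\begin{align*}
\langle \theta_k,\delta \rangle=\langle \theta_k,d_k(\theta) \rangle \le 0
\qquad (k \ge k_0).
\end{align*}
Letting $k \to \infty$, we get $q_T(\theta)=\langle \theta,\delta \rangle \le 0$.
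The opposite inequality holds by Lemma \ref{Lem_d_T}, so $q_T(\theta)=0$.
If $\delta \ne 0$, then $\theta \in Z_T$.

It remains to treat the case $\delta=0$.
Then, $\phi_{T'_i}(\theta)=0$ for all $i$, so $H^{-1}(\nu T) \in \ovcalF_\theta$.
This implies
\begin{align*}
\calT_\theta \subset {}^\perp H^{-1}(\nu T)=\calT_{k_0}.
\end{align*}
By \eqref{Eq_chain}, we have $\calT_k=\calT_{k_0}$ for all $k \ge k_0$.
Proposition \ref{Prop_silt} (4) yields $T^{(k)}=T$ for these $k$.
Therefore, $\theta$ is a limit of points of $C^+(T)$, and $\theta \in C(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_NR}}

We can now combine the results above.

\begin{proof}[Proof of Theorem \ref{Thm_NR}]
(1)
Each $Z_T$ is contained in $\NR$ by Lemma \ref{Lem_d_T}.
Each point of $\NR \cap O$ belongs to some $Z_T$ by Proposition \ref{Prop_limit}.

(2)
We apply Lemma \ref{Lem_radical} to every element of the countable set $\twosilt A$,
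and use (1).
\end{proof}

\section{Applications}\label{Sec_app}

\subsection{g-tameness}

Recall that $A$ is \textit{$\tau$-tilting tame} if the closure of
$\{\theta \mid \calW_\theta \ne \{0\}\}$ has Lebesgue measure zero \cite{BST,PY}.

\begin{Cor}\label{Cor_g_tame}
Let $A$ be a g-tame algebra with $\hn A<\infty$, for example,
a g-tame $0$-Igusa-Todorov algebra.
Then,
\begin{align*}
\NR=\bigcup_{T \in \twosilt A} Z_T,
\end{align*}
and this set is a countable union of relatively open rational polyhedral cones of
dimension less than $n$.
Moreover, $A$ is $\tau$-tilting tame.
\end{Cor}

\begin{proof}
We have $O=K_0(\proj A)_\R$, so the statements on $\NR$ are Theorem \ref{Thm_NR}.
By Proposition \ref{Prop_cone}, the category $\calW_\theta$ is zero on the open set
$\bigcup_{T \in \twosilt A}C^+(T)$.
The complement of this open set consists of $\NR$ and the g-vector cones of dimension less
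than $n$.
It is contained in countably many hyperplanes, so it has measure zero.
\end{proof}

In particular, if $A$ is as in Corollary \ref{Cor_g_tame} and the coordinates of $\theta$
are linearly independent over $\Q$, then $\theta \in C^+(T)$ for some $T \in \twosilt A$.

\subsection{$\tau$-tilting finiteness}

Next, we prove the three conjectures on $\tau$-tilting infinite algebras from the introduction.
A \textit{semibrick} is a set of pairwise Hom-orthogonal bricks.

\begin{Cor}\label{Cor_Demonet}
Let $A$ be an algebra with $\hn A<\infty$, for example, a $0$-Igusa-Todorov algebra.
Then, the following conditions are equivalent.
\begin{itemize}
\item[(a)]
The algebra $A$ is $\tau$-tilting infinite.
\item[(b)]
The region $\NR$ contains an element of $K_0(\proj A)$.
\item[(c)]
For some $\theta$, there are infinitely many $\theta$-stable modules of the same dimension.
\item[(d)]
There is an infinite semibrick in $\md A$.
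\end{itemize}
\end{Cor}

\begin{proof}
$\text{(a)} \Rightarrow \text{(b)}$:
The region $\NR$ is nonempty by Proposition \ref{Prop_known} (1).
It has a rational point by Corollary \ref{Cor_dense}, and it is stable under multiplication
by positive numbers.

$\text{(b)} \Rightarrow \text{(c)}$ is Proposition \ref{Prop_known} (3).

$\text{(c)} \Rightarrow \text{(d)}$:
The $\theta$-stable modules form a semibrick by Schur's lemma in $\calW_\theta$.

$\text{(d)} \Rightarrow \text{(a)}$ follows from Proposition \ref{Prop_known} (1).
\end{proof}

Only the implication $\text{(a)} \Rightarrow \text{(b)}$ uses the assumption on $A$.

\subsection{Monomial algebras}

In this subsection, $A=KQ/I$ is a \textit{monomial algebra}, that is,
the admissible ideal $I$ is generated by paths.
A path is called \textit{nonzero} if it is not in $I$.
Our aim is the following result.

\begin{Thm}\label{Thm_monomial}
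Let $A=KQ/I$ be a monomial algebra such that $Q$ has no oriented cycles.
Then, the conditions \textup{(a)}--\textup{(d)} of Corollary \ref{Cor_Demonet} are equivalent.
\end{Thm}

We will resolve every $A$-module by modules induced from the following local pieces.

\begin{Def}
(1)
For $y \in Q_0$, we define a quiver $Q^y$.
It has a vertex $p^-$ for each nonzero path $p$ ending at $y$, and
a vertex $q^+$ for each nonzero path $q$ starting at $y$, where $e_y^-$ and $e_y^+$ are
identified.
For $b \in Q_1$, it has arrows
\begin{align*}
(bp)^- \to p^-, \qquad q^+ \to (qb)^+
\end{align*}
labeled by $b$, whenever these vertices exist.
Thus, $Q^y$ is a tree.
The labels define a morphism of quivers $Q^y \to Q$ with
$p^- \mapsto s(p)$ and $q^+ \mapsto t(q)$.

(2)
For an arrow $a \colon y \to z$, we define a tree $Q^a$.
It has a vertex $p^-$ for each path $p$ ending at $y$ with $pa$ nonzero, and
a vertex $q^+$ for each path $q$ starting at $z$ with $aq$ nonzero.
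Its arrows are those described in (1), together with an arrow $e_y^- \to e_z^+$ labeled by $a$.
We regard $Q^a$ as a full subquiver of both $Q^y$ and $Q^z$ by the maps
\begin{align*}
Q^a \to Q^y &\colon \quad p^- \mapsto p^-, \quad q^+ \mapsto (aq)^+, &
Q^a \to Q^z &\colon \quad p^- \mapsto (pa)^-, \quad q^+ \mapsto q^+.
\end{align*}

(3)
For $c \in Q_0 \amalg Q_1$, let $\Lambda_c$ be the quotient of $KQ^c$ by the paths whose images
in $Q$ belong to $I$.
Each $X \in \md A$ pulls back along $Q^c \to Q$ to a $\Lambda_c$-module $X|_c$.
\end{Def}

\begin{Prop}\label{Prop_stars}
Let $A$ be a monomial algebra such that $\Lambda_y$ is representation-finite for every
$y \in Q_0$.
Then, $A$ is $0$-Igusa-Todorov.
\end{Prop}

\begin{proof}
For $X,N \in \md A$, consider the linear map
\begin{align*}
\partial \colon
\bigoplus_{y \in Q_0}\Hom_{\Lambda_y}(X|_y,N|_y) \to
\bigoplus_{a \in Q_1}\Hom_{\Lambda_a}(X|_a,N|_a),
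\qquad (\partial f)_a:=f_{t(a)}|_{Q^a}-f_{s(a)}|_{Q^a}.
\end{align*}
We write $f_y[v]$ for the component of $f_y$ at a vertex $v$ of $Q^y$,
and similarly for morphisms over $\Lambda_a$.

(i)
We first show that $\Ker \partial \cong \Hom_A(X,N)$.
The pull-backs of a homomorphism $X \to N$ give an element of $\Ker \partial$.
Conversely, let $f \in \Ker \partial$, and put $g_y:=f_y[e_y^+]$.
Induction on the lengths of paths gives $f_y[p^-]=g_{s(p)}$ and $f_y[q^+]=g_{t(q)}$.
As $f_y$ commutes with the arrows $e_y^+ \to a^+$, the family $(g_y)$ is a homomorphism
$X \to N$, and $f$ is its pull-back.

(ii)
We next show that $\partial$ is surjective if $\Ext_A^1(X,N)=0$.
Let $\xi=(\xi_a)$ be an element of the target.
For each arrow $a \colon y \to z$, we define $\zeta_a \colon Xe_y \to Ne_z$ by
\begin{align*}
\zeta_a(x):=\xi_a[e_y^-](x)\,a=\xi_a[e_z^+](xa).
\end{align*}
Let $w=a_1 \cdots a_m \in I$ be a path whose proper subpaths are nonzero.
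We check that every term of
\begin{align*}
\sum_{i=1}^m \zeta_{a_i}(xa_1 \cdots a_{i-1})\,a_{i+1} \cdots a_m
\end{align*}
is zero.
If $i<m$, then $(a_1 \cdots a_{i-1})^-$ is a vertex of $Q^{a_i}$,
and the $i$th term is $\xi_{a_i}[(a_1 \cdots a_{i-1})^-](x)\,w=0$.
The last term is $\xi_{a_m}[e_{t(w)}^+](xw)=0$.
Hence, $(\zeta_a)$ is a cocycle defining an extension of $X$ by $N$.
This extension splits, so there are linear maps $g_y \colon Xe_y \to Ne_y$ such that
\begin{align}\label{Eq_split}
\zeta_a(x)=g_{t(a)}(xa)-g_{s(a)}(x)\,a \qquad (a \in Q_1).
\end{align}

For a nonzero path $p=a_1 \cdots a_m$ with $m \ge 0$, we put
\begin{align*}
f_{t(p)}[p^-]&:=g_{s(p)}+\sum_{i=1}^m \xi_{a_i}[(a_1 \cdots a_{i-1})^-], &
f_{s(p)}[p^+]&:=g_{t(p)}-\sum_{i=1}^m \xi_{a_i}[(a_{i+1} \cdots a_m)^+].
\end{align*}
Both formulas give $g_y$ for $p=e_y$.
If $bp$ is nonzero and $y=t(p)$, then \eqref{Eq_split} and the fact that each $\xi_{a_i}$
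is a homomorphism give
\begin{align*}
f_y[(bp)^-](x)\,b
=g_{s(b)}(x)\,b+\zeta_b(x)+\sum_{i=1}^m \xi_{a_i}[(a_1 \cdots a_{i-1})^-](xb)
=f_y[p^-](xb).
\end{align*}
Similarly, if $pb$ is nonzero and $y=s(p)$, then
\begin{align*}
f_y[(pb)^+](xb)
=g_{t(b)}(xb)-\zeta_b(x)-\sum_{i=1}^m \xi_{a_i}[(a_{i+1} \cdots a_m)^+](x)\,b
=f_y[p^+](x)\,b.
\end{align*}
Thus, each $f_y$ is a homomorphism of $\Lambda_y$-modules.
For an arrow $a \colon y \to z$, the definitions give
\begin{align*}
f_z[(pa)^-]-f_y[p^-]&=\xi_a[p^-], & f_z[q^+]-f_y[(aq)^+]&=\xi_a[q^+]
\end{align*}
at all vertices $p^-$ and $q^+$ of $Q^a$.
This means $\partial f=\xi$.

(iii)
For $c \in Q_0 \amalg Q_1$, the functor $N \mapsto N|_c$ is $\Hom_A(B_c,?)$ for
a finite-dimensional $\Lambda_c$-$A$-bimodule $B_c$.
It has the left adjoint $? \otimes_{\Lambda_c} B_c$.
Put
\begin{align*}
Y_0&:=\bigoplus_{y \in Q_0} X|_y \otimes_{\Lambda_y} B_y, &
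Y_1&:=\bigoplus_{a \in Q_1} X|_a \otimes_{\Lambda_a} B_a.
\end{align*}
By Yoneda's lemma, $\partial$ is induced by a homomorphism $Y_1 \to Y_0$.
Its cokernel is $X$ by (i), and it is injective by (ii) applied to
an injective cogenerator $N$.

Each $\Lambda_a$ is a quotient algebra of $\Lambda_{s(a)}$,
so all the algebras $\Lambda_c$ are representation-finite.
Let $Y$ be the direct sum of the modules $L \otimes_{\Lambda_c} B_c$,
where $c \in Q_0 \amalg Q_1$ and $L$ runs over the indecomposable $\Lambda_c$-modules.
Then, $Y_0,Y_1 \in \add Y$ for every $X$.
\end{proof}

To apply this proposition, we need the following standard observation.

\begin{Lem}\label{Lem_subquot}
Let $B$ be an algebra with $K_0(\proj B) \subset \Cone$, and let $e \in B$ be an idempotent.
Then, no quotient algebra of $eBe$ is tame concealed.
\end{Lem}

\begin{proof}
The two terms of a minimal 2-term presilting complex have no common nonzero direct summand
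\cite[Proposition 2.5]{AIR}.
Thus, a presilting complex whose class comes from $K_0(\proj eBe)$ has its terms in
$\add eB \simeq \proj eBe$.
Also, tensoring with a quotient algebra preserves 2-term presilting complexes.
Hence, for each quotient algebra $C$ of $eBe$, every element of $K_0(\proj C)$ lies in
a g-vector cone of $C$.

Suppose that $C$ is tame concealed, and let $\theta \in K_0(\proj C)$ be the defect,
which is negative on the preprojective modules and zero on the regular ones.
A proper nonzero submodule of a simple regular module is preprojective.
Thus, the infinitely many simple regular modules are $\theta$-stable.
This contradicts Proposition \ref{Prop_known} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_monomial}]
We only have to prove $\text{(a)} \Rightarrow \text{(b)}$.
Assume that $K_0(\proj A) \subset \Cone$.
We show that $A$ is $0$-Igusa-Todorov.
Then, Corollary \ref{Cor_Demonet} implies that $A$ is $\tau$-tilting finite.

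There is at most one nonzero path from a vertex $x$ to a vertex $x'$.
Otherwise, since $Q$ is acyclic, $(e_x+e_{x'})A(e_x+e_{x'})$ would have the Kronecker algebra
as a quotient, which is excluded by Lemma \ref{Lem_subquot}.
Using the acyclicity again, we see that $Q^y \to Q$ is injective on vertices
for every $y \in Q_0$.

Fix $y$, and let $e$ be the sum of the idempotents at the vertices in the image of $Q^y$.
The algebra $eAe$ has a basis consisting of the nonzero paths between these vertices.
If such a path comes from a path in $Q^y$, then so do its subpaths.
Hence, the basis elements which do not come from $Q^y$ span an ideal of $eAe$.
By the injectivity on vertices, the quotient by this ideal is $\Lambda_y$.

The quiver of $\Lambda_y$ is a tree.
Thus, for each idempotent $e'$, every block of $\Lambda_y/\langle e' \rangle$ satisfies
the separation condition and has a preprojective component \cite[Section IX.4]{ASS}.
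Suppose that $\Lambda_y$ is representation-infinite.
Then, we can choose a representation-infinite quotient $\Lambda_y/\langle e' \rangle$ with
the fewest vertices.
It is connected and has no multiple arrows, so it is tame concealed by
Happel-Vossieck \cite{HV}.
This contradicts Lemma \ref{Lem_subquot}.

Therefore, every $\Lambda_y$ is representation-finite, and $A$ is $0$-Igusa-Todorov by
Proposition \ref{Prop_stars}.
\end{proof}

\end{document}
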